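\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,euscript}
\usepackage[colorlinks=true,citecolor=black,linkcolor=black]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{mthm}[thm]{Main Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prob}[thm]{Problem}
\theoremstyle{definition}
\newtheorem{define}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{{\mathbb R}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\Af}{{\mathbb A}}
\newcommand{\HH}{{\mathbb H}}
\newcommand{\sph}{{\mathbb S}}
\newcommand{\Ss}{{\EuScript S}}
\newcommand{\Tt}{{\EuScript T}}
\newcommand{\Rr}{{\EuScript R}}
\newcommand{\Kk}{{\EuScript K}}
\newcommand{\Bb}{{\EuScript B}}
\newcommand{\Cc}{{\EuScript C}}
\newcommand{\Ee}{{\EuScript E}}
\newcommand{\Qq}{{\EuScript Q}}
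\newcommand{\Int}{\operatorname{Int}}
\newcommand{\cl}{\operatorname{Cl}}
\newcommand{\ol}{\overline}
\newcommand{\veps}{\varepsilon}
\newcommand{\step}[2]{\smallskip\noindent\emph{Step #1. #2}}

\begin{document}
\title{On two-to-one Nash images of Euclidean spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By a theorem of Fernando, a semialgebraic set $\Ss$ of dimension $d$ is a Nash image of $\R^d$ exactly when it is connected by analytic paths. We show that the map can always be chosen with \emph{at most two points in all but finitely many fibers}. For $d\geq2$, exceptional fibers can be avoided altogether if and only if $\Ss$ remains connected by analytic paths after removing any semialgebraic subset of codimension at least two. These sets are also the bijective Nash images of convex semialgebraic sets. More generally, we determine which upper bounds can be imposed on the dimensions of the fibers. For compact $\Ss$ we obtain Nash surjections from the closed ball and from the sphere of dimension $d$ whose generic fibers have at most $2^{d-1}$ and $2^d$ points, respectively. The constants $2$, $2^{d-1}$ and $2^d$ are optimal.
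\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A map on an open semialgebraic set is \emph{Nash} if it is smooth and has semialgebraic graph. A Nash map on an arbitrary semialgebraic set is one that extends to a Nash map on an open semialgebraic neighborhood. By Tarski's theorem the image of a Nash map $\R^m\to\R^n$ is semialgebraic. It is also \emph{connected by analytic paths}: any two of its points are the ends of an analytic path, defined on $[0,1]$, that stays in the set. In 1990 Gamboa and Shiota asked for a description of these images. Fernando settled the question, and with it a conjecture of Shiota.

\begin{thm}[{\cite[Main Thm.1.4]{fe}}]\label{fernando}
A semialgebraic set of dimension $d$ is a Nash image of $\R^d$ if and only if it is connected by analytic paths.
\end{thm}

Carbone and Fernando \cite{cf1} later proved that the compact sets in this class are Nash images of the closed ball of dimension $d$, and they treated more general sources; see \cite{cf3} for a second proof in the case of the ball. These statements give no information on how many times a point is covered. The map built in \cite{fe}, for instance, is a composition of folds and approximations whose length depends on a triangulation. Control of the generic fibers is available when the source is allowed to depend on the set. The uniformizations of \cite{cf2} are generically injective and are defined on Nash manifolds with corners, with some faces erased. The ramified coverings of \cite{cf3} are defined on non-singular algebraic sets. Here we keep the source fixed and consider the following question.

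\begin{prob}
How small can the fibers of a Nash surjection from $\R^d$ onto a semialgebraic set of dimension $d$ be?
\end{prob}

\subsection{Main results}
It turns out that two sheets are enough, whatever the dimension, the topology and the singularities of the set.

\begin{mthm}[Two-to-one Nash images]\label{main}
Let $\Ss\subset\R^n$ be a semialgebraic set of dimension $d\geq1$. The following conditions are equivalent:
\begin{itemize}
\item[(i)] $\Ss$ is connected by analytic paths.
\item[(ii)] There are a Nash map $f:\R^d\to\R^n$ with $f(\R^d)=\Ss$ and a finite set $\Ee\subset\Ss$ such that $f^{-1}(p)$ has at most two points for each $p\in\Ss\setminus\Ee$.
\end{itemize}
\end{mthm}

The number two cannot be lowered, and for some sets a fiber of dimension $d-1$ is unavoidable (Examples \ref{ex1} and \ref{ex2}). The next result says exactly when $\Ee$ can be taken empty.

\begin{thm}[Finite fibers]\label{finite}
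Let $\Ss\subset\R^n$ be a semialgebraic set of dimension $d\geq2$. The following conditions are equivalent:
\begin{itemize}
\item[(i)] $\Ss$ is the image of a Nash map $\R^d\to\R^n$ with finite fibers.
\item[(ii)] $\Ss$ is the image of a Nash map $\R^d\to\R^n$ with at most two points in every fiber.
\item[(iii)] $\Ss$ is the image of a convex semialgebraic set under an injective Nash map.
\item[(iv)] $\Ss\setminus\Tt$ is connected by analytic paths for each semialgebraic set $\Tt\subset\Ss$ of dimension $\leq d-2$.
\end{itemize}
\end{thm}

These are the two extreme cases of a statement in which the dimension of each fiber is bounded in advance. Given a semialgebraic function $\kappa:\Ss\to\{0,\ldots,d-1\}$ and a semialgebraic set $\Tt\subset\Ss$, put
$$
\dim_\kappa(\Tt):=\max_{0\leq\ell\leq d-1}\big(\ell+\dim(\Tt\cap\{\kappa=\ell\})\big),\qquad\text{where }\dim(\varnothing):=-\infty.
$$

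\begin{thm}[Prescribed bounds for the fibers]\label{general}
Let $\Ss\subset\R^n$ be a semialgebraic set of dimension $d\geq2$ and let $\kappa:\Ss\to\{0,\ldots,d-1\}$ be semialgebraic. The following conditions are equivalent:
\begin{itemize}
\item[(i)] For some $m\geq d$ there is a Nash map $f:\R^m\to\R^n$ with image $\Ss$ such that $\dim(f^{-1}(p))\leq m-d+\kappa(p)$ for each $p\in\Ss$.
\item[(ii)] $\Ss\setminus\Tt$ is connected by analytic paths for each semialgebraic set $\Tt\subset\Ss$ with $\dim_\kappa(\Tt)\leq d-2$.
\item[(iii)] There are a Nash map $f:\R^d\to\R^n$ with image $\Ss$ and a semialgebraic set $\Ee\subset\{\kappa\geq1\}$ with $\dim_\kappa(\Ee)\leq d-1$ such that $\dim(f^{-1}(p))\leq\kappa(p)$ for each $p\in\Ss$, and $f^{-1}(p)$ has at most two points if $p\notin\Ee$.
\end{itemize}
\end{thm}

For compact sources the answer is different: the optimal number of sheets is exponential in $d$. We write $\Bb_d$ and $\ol\Bb_d$ for the open and closed unit balls of $\R^d$, and $\sph^d$ for the unit sphere of $\R^{d+1}$.

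\begin{thm}[Balls and spheres]\label{compact}
Let $\Ss\subset\R^n$ be a compact semialgebraic set of dimension $d\geq1$ that is connected by analytic paths. Then there are Nash surjections $\ol\Bb_d\to\Ss$ and $\sph^d\to\Ss$ whose fibers, outside a semialgebraic subset of $\Ss$ of dimension $<d$, have at most $2^{d-1}$ and $2^d$ points, respectively. For $\Ss=[0,1]^d$ neither bound can be lowered.
\end{thm}

Only generic fibers can be bounded here, even if $\Ss$ satisfies the conditions of Theorem \ref{finite} (Example \ref{cone}). Our constants are the best ones valid for all sets of a given dimension. We do not determine the least number of sheets for each individual set.

\subsection{Two consequences}
The first one covers connected Nash manifolds with or without boundary or corners.

\begin{cor}\label{consq1}
Let $W\subset\R^n$ be a connected Nash manifold of dimension $d\geq2$. Every semialgebraic set $\Ss$ with $W\subset\Ss\subset\cl(W)$ is the image of a Nash map $\R^d\to\R^n$ with at most two points in every fiber.
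\end{cor}

The second one sharpens the elimination of inequalities obtained in \cite[Cor.1.8]{fe}.

\begin{cor}\label{consq2}
Let $\Ss\subset\R^n$ be a semialgebraic set of dimension $d\geq1$ that is connected by analytic paths. There is an irreducible non-singular algebraic set $X\subset\R^{n+k}$ such that each connected component of $X$ is Nash diffeomorphic to $\R^d$ and projects onto $\Ss$, with at most two points in all but finitely many fibers.
\end{cor}

\subsection{Structure of the article}
Section \ref{s2} collects the known results that we need and two elementary lemmas. The map of Theorem \ref{general} factors as $\R^d\to\Bb_d\cup Z\to\Ss$, where $Z$ is a Nash submanifold of $\sph^{d-1}$. The first arrow has at most two points in each fiber. We build it in Section \ref{s3} by opening a slit with a complex square root and folding along its two lips. In Section \ref{s4} we prove that any semialgebraic set of points missing from the image of a Nash map on $\R^d$, but adherent to it, can be reached bijectively from such a $Z$. We deduce in Section \ref{s5} that a connected Nash manifold contains a dense open copy of $\R^d$. Section \ref{s6} proves Theorems \ref{main}, \ref{finite} and \ref{general} and the corollaries. For $d\geq2$ the argument does not use Theorem \ref{fernando}, so it also gives a new proof of that result. The upper bounds of Theorem \ref{compact} are obtained in Section \ref{s7}, and all lower bounds in Section \ref{s8}.

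\section{Preliminaries on Nash manifolds and desingularization}\label{s2}

We use freely the following facts \cite{bcr}. A surjective semialgebraic map has a semialgebraic section. A semialgebraic set of dimension $k$ is, outside an algebraic set of dimension $<k$, a Nash manifold that is open in its Zariski closure and on which a given semialgebraic map is Nash of locally constant rank. Each semialgebraic set is a finite disjoint union of Nash manifolds that are Nash diffeomorphic to Euclidean spaces. If the fibers of a semialgebraic map over a set of dimension $k$ have dimension $\leq\ell$, the preimage of this set has dimension $\leq k+\ell$.

Points of $\R^d$ are often written $(y,t)\in\R^{d-1}\times\R$, and $\HH^d:=\{t>0\}$. Unless stated otherwise, $d\geq2$.

\subsection{Nash manifolds}
All Nash manifolds are affine. The connected components of a Nash \emph{submanifold} are allowed to have different dimensions. An ${\mathcal S}^r$ map is a semialgebraic map of class ${\mathcal C}^r$.

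\begin{itemize}
\item[(N1)] Nash manifolds that are ${\mathcal S}^1$ diffeomorphic are Nash diffeomorphic \cite[II.1.7, II.4.1]{sh}. Nash manifolds with boundary that are ${\mathcal S}^2$ diffeomorphic are Nash diffeomorphic \cite[Rmk.9.6]{bfr}.
\item[(N2)] Compact Nash manifolds with boundary that are ${\mathcal C}^1$ diffeomorphic are Nash diffeomorphic \cite[VI.2.2]{sh}.
\item[(N3)] A closed Nash submanifold $N$ of a Nash manifold $M$ is the zero set of a Nash function on $M$ and has a Nash tubular neighborhood. Every Nash function on $N$ has a Nash extension to $M$ \cite[II.5.4, II.5.5, II.6.2]{sh}.
\item[(N4)] (Artin--Mazur \cite[Thm.8.4.4]{bcr}) Let $M$ be a connected Nash manifold and $f:M\to\R^n$ a Nash map. Up to a Nash diffeomorphism, $M$ is an open subset of a non-singular irreducible algebraic set and $f$ is polynomial.
\item[(N5)] For each Nash manifold with boundary $H$ there is a surjective Nash map $q:\Int(H)\to H$ with at most two points in each fiber, and only one over each point of $\partial H$.
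\end{itemize}
The map in (N5) is the one constructed in \cite[Prop.4.1]{fe}. There $\Int(H)$ is identified with an open subset of the Nash double $\{(x,s)\in H\times\R:s^2=h(x)\}$, where $h$ is an equation of $\partial H$, and $q$ is the projection. This gives the assertion on the fibers.

\subsection{Desingularization}
A \emph{variety} is an integral quasi-projective scheme over $\R$, and \emph{snc} stands for simple normal crossings. The real points of a smooth variety form a Nash manifold.

\begin{itemize}
\item[(D1)] Let $X$ be a projective variety, $D$ the support of an effective Cartier divisor, and $O\subset X$ a smooth open subset on which $D$ is snc. There is a birational morphism from a smooth projective variety onto $X$ that is an isomorphism over $O$ and such that the preimage of $D$ is an snc divisor \cite{hi,sz}, \cite[Thm.10.45]{ko}.
\item[(D2)] A birational morphism of projective varieties $X'\to X$ is an isomorphism over an open subset of $X$ whose complement meets the smooth locus of $X$ in codimension $\geq2$. Indeed, on the smooth locus the inverse map is defined in codimension one.
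\end{itemize}

\subsection{Two elementary lemmas}

\begin{lem}\label{bezier}
Let $\Kk\subset\R^m$ be a convex semialgebraic set of dimension $m$ and let $\Tt$ be a semialgebraic set of dimension $\leq m-2$. Then $\Kk\setminus\Tt$ is connected by analytic paths.
\end{lem}
\begin{proof}
Fix $x,y\in\Kk\setminus\Tt$. For $z\in\Kk$ the path $(1-t)^2x+2t(1-t)z+t^2y$, $0\leq t\leq1$, lies in $\Kk$. The points $z$ for which it meets $\Tt$ lie in a semialgebraic image of $\Tt\times(0,1)$, which has dimension $<m$.
\end{proof}

\begin{lem}[Closing a slit]\label{slit}
Let $\Lambda_m:=\{(y,0)\in\R^m\times\R:\|y\|\geq1\}$, where $m\geq1$. There is an ${\mathcal S}^1$ diffeomorphism $\Phi:\R^{m+1}\setminus\Lambda_m\to\R^{m+1}$ that is the identity on $\{|t|\geq1\}$ and whose first component is a positive multiple of $y$.
\end{lem}
\begin{proof}
Put $\chi(t):=\max\{0,1-t^2\}^2$ and $u(y,t):=1-\chi(t)\|y\|^2$. On $\{u>0\}$ consider
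$$
\Phi_1(y,t):=(y/\sqrt u,\,t),\qquad\Phi_2(y,t):=(y,\,tu).
$$
The first map is an ${\mathcal S}^1$ diffeomorphism onto $\R^{m+1}$, with inverse $(y,t)\mapsto(y/\sqrt{1+\chi(t)\|y\|^2},t)$. For the second, $\partial_t(tu)=u-t\chi'(t)\|y\|^2\geq u>0$. If $\|y\|<1$, then $t\mapsto tu$ maps $\R$ onto $\R$. If $\|y\|\geq1$, then $u>0$ exactly for $|t|>t_0$, where $t_0\in[0,1)$ satisfies $u(y,t_0)=0$, and $t\mapsto tu$ maps this set bijectively onto $\R\setminus\{0\}$. Thus $\Phi_2$ is an ${\mathcal S}^1$ diffeomorphism onto $\R^{m+1}\setminus\Lambda_m$. Take $\Phi:=\Phi_1\circ\Phi_2^{-1}$.
\end{proof}

\section{Building pieces of boundary with two sheets}\label{s3}

A fold as in (N5) adds a whole boundary hypersurface to an open manifold. In this section we add boundary pieces of any dimension, still using only two sheets.

\begin{prop}\label{two}
Let $Z$ be a Nash submanifold of $\sph^{d-1}$. Then the convex set $\Bb_d\cup Z$ is the image of a Nash map $\R^d\to\R^d$ with at most two points in every fiber.
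\end{prop}
\begin{proof}
The case $Z=\varnothing$ is clear, and the case $Z=\sph^{d-1}$ follows from (N5). Otherwise we apply an inversion centered at a point of $\sph^{d-1}\setminus Z$. This replaces our set by $\Kk:=\HH^d\cup(Z\times\{0\})$, where $Z$ is now a Nash submanifold of $\R^{d-1}$.

Being locally closed, $Z$ is closed in an open semialgebraic subset of $\R^{d-1}$. Inside it choose pairwise disjoint Nash tubular neighborhoods of the components of $Z$, and let $\Omega$ be their union. Identify $\Omega$ with the total space of the normal bundle, and let $\nu:\Omega\to[0,+\infty)$ be the square of the norm. Then $Z=\{\nu=0\}$, and there is a Nash diffeomorphism $(\omega,\nu):\Omega\setminus Z\to\Sigma\times(0,+\infty)$, where $\Sigma:=\{\nu=1\}$.

\step{1}{A slit tangent to the boundary along $Z$.}
The set $M:=\HH^d\cup(\Omega\times\R)$ is open in $\R^d$, and $Z\times\{0\}$ is closed in $M$. By (N3) it is the zero set of a Nash function $g\geq0$ on $M$. We may assume
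\begin{equation}\label{small}
|\partial_tg|<\tfrac12\ \text{ on }M,\qquad g<t\ \text{ on }M\setminus(\Omega\times\R).
\end{equation}
To achieve this, take a closed Nash embedding $j$ of $M$ in a Euclidean space and multiply $g$ by $c(1+\|j\|^2)^{-k}$, with $k$ large and then $c>0$ small. This works because $M\setminus(\Omega\times\R)$ is a closed subset of $M$ on which $t>0$, and continuous semialgebraic functions on closed sets have polynomial growth \cite[Prop.2.6.2]{bcr}.

Put $a:=t-g$. For $y\in\Omega$ the function $a(y,\cdot)$ has derivative $>\frac12$ on $\R$, so it has a unique zero $\mu(y)$. The function $\mu$ is Nash on $\Omega$, it is non-negative, and it vanishes exactly on $Z$. For $y\notin\Omega$ we have $a(y,t)>0$ for all $t>0$ by \eqref{small}. Hence the extension of $\mu$ by zero is continuous on $\R^{d-1}$, and the closed Nash hypersurface $\{a=0\}$ of $M$ is the graph of $\mu|_\Omega$. By (N3) there is a Nash function $b$ on $M$ that equals $1-\nu(y)$ on this hypersurface. Define
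$$
\Gamma:=\{a=0,\ b\geq0\}=\{(y,\mu(y)):\ y\in\Omega,\ \nu(y)\leq1\}.
$$
Note that $da$ and $db$ are linearly independent wherever $a=b=0$.

\step{2}{The set $\HH^d\setminus\Gamma$ is Nash diffeomorphic to $\R^d$.}
The map
$$
(y,t)\mapsto\Big(\omega(y),\ \frac1{\nu(y)},\ \frac{2t}{\mu(y)}-2\Big)
$$
identifies $(\Omega\setminus Z)\times(0,+\infty)$ with $\Sigma\times(0,+\infty)\times(-2,+\infty)$, and $\Gamma\cap\HH^d$ with $\Sigma\times[1,+\infty)\times\{0\}$. Apply Lemma \ref{slit}, with $m=1$, to the last two coordinates. We get an ${\mathcal S}^1$ diffeomorphism
$$
\big((\Omega\setminus Z)\times(0,+\infty)\big)\setminus\Gamma\to(\Omega\setminus Z)\times(0,+\infty)
$$
that is the identity outside $\{(y,t)\in\HH^d:\frac12\mu(y)\leq t\leq\frac32\mu(y)\}$. The latter set is closed in $\HH^d$, since $\mu$ is continuous. So the map extends by the identity to an ${\mathcal S}^1$ diffeomorphism $\HH^d\setminus\Gamma\to\HH^d$, and (N1) applies.

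\step{3}{Opening the slit.}
We adjoin a complex square root $\xi+\sqrt{-1}\,\eta$ of $b+\sqrt{-1}\,a$:
$$
\widetilde M:=\{(x,\xi,\eta)\in M\times\R^2:\ \xi^2-\eta^2=b(x),\ 2\xi\eta=a(x)\}.
$$
Let $\pi:\widetilde M\to M$ be the projection. Where $(\xi,\eta)\neq0$, the set $\widetilde M$ is locally a Nash graph over $M$. Where $(\xi,\eta)=0$, it is a Nash manifold with tangent space $\{da=db=0\}\times\R^2$. Moreover $d\eta\neq0$ along $\{\eta=0\}$. This is clear if $\xi=0$, and otherwise $\eta=a/(2\xi)$. Consequently $\widetilde M\cap\{\eta\geq0\}$ is a Nash manifold with boundary. The projection maps its interior diffeomorphically onto $M\setminus\Gamma$, and its boundary onto $\Gamma$ with at most two points in each fiber. Consider its open subset
$$
H:=\widetilde M\cap\{\eta\geq0\}\cap(\{t>0\}\cup\{\xi>0\}).
$$

We claim that $\pi(H)=\Kk$. If $\xi>0$ and $\eta\geq0$, then $a\geq0$, so $t\geq g\geq0$. If in addition $t=0$, then $g=0$ and the point lies over $Z\times\{0\}$. This proves $\pi(H)\subset\Kk$. Conversely, $\HH^d\subset\pi(H)$, and for $x\in Z\times\{0\}$ we have $(x,1,0)\in H$. Next, if $\xi,\eta>0$, then $a>0$ and so $t>0$. Hence $\Int(H)=\widetilde M\cap\{\eta>0,t>0\}$ is Nash diffeomorphic to $\HH^d\setminus\Gamma$, and thus to $\R^d$.

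Let $q:\Int(H)\to H$ be given by (N5). The image of $\pi\circ q$ is $\Kk$. A point of $\Kk\setminus\Gamma$ has one preimage in $H$, which has at most two preimages under $q$. A point of $\Gamma$ has at most two preimages in $H$. They lie in $\partial H$, so each has a single preimage under $q$. In both cases the fiber of $\pi\circ q$ has at most two points.
\end{proof}

\section{A main ingredient: Extension to the boundary of the ball}\label{s4}

The following result allows us to neglect subsets of smaller dimension when parametrizing a set, and to recover them at the end.

\begin{prop}\label{extend}
Let $\psi:\R^d\to\R^n$ be a Nash map and let $\Rr\subset\cl(\psi(\R^d))\setminus\psi(\R^d)$ be a semialgebraic set. There are a Nash diffeomorphism $\vartheta:\Bb_d\to\R^d$ and a Nash submanifold $Z$ of $\sph^{d-1}$ such that $\psi\circ\vartheta$ extends to a Nash map $\varphi:\Bb_d\cup Z\to\R^n$ that maps $Z$ bijectively onto $\Rr$.
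\end{prop}

We first find $Z$ in the boundary of a manifold with corners, and then we round the corners.

\subsection{Compactifications with corners}

\begin{define}
Let $M$ be a compact Nash manifold of dimension $d$, and let $\tau_1,\ldots,\tau_r$ be Nash functions on $M$ such that, at each point, those that vanish have independent differentials. Let $U$ be a connected component of $\{\tau_1>0,\ldots,\tau_r>0\}$, identified with $\R^d$ by a Nash diffeomorphism. We call $\Qq:=\cl(U)$ a \emph{cornered compactification} of $\R^d$ if $\rho(x):=1/(1+\|x\|^2)$ extends to a Nash function on $\Qq$ that, near each point of $\Qq\setminus U$, is a positive Nash function times a monomial with positive exponents in the $\tau_i$ vanishing at that point. We denote by $F(\Qq)$ the set of points of $\Qq$ where exactly one $\tau_i$ vanishes.
\end{define}

Near each of its points, $\Qq$ agrees with $\{\tau_1\geq0,\ldots,\tau_r\geq0\}$. In particular $U\cup F(\Qq)$ is a Nash manifold with boundary $F(\Qq)$.

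\begin{lem}\label{facets}
Let $\psi$ and $\Rr$ be as in Proposition \ref{extend}. There are a cornered compactification $\Qq$ of $\R^d$, a Nash extension $\Psi:\Qq\to\R\PP^n$ of $\psi$, and a Nash submanifold $Z$ of $F(\Qq)$ that $\Psi$ maps bijectively onto $\Rr$.
\end{lem}
\begin{proof}
\step{1}{Models.}
By a \emph{model} we mean a smooth projective variety $Y$, together with morphisms $\rho:Y\to\PP^1$ and $\Psi:Y\to\PP^n$ and an open semialgebraic set $U\subset Y(\R)$ identified with $\R^d$ by a Nash diffeomorphism, such that
\begin{itemize}
\item $\rho|_U=1/(1+\|x\|^2)$ and $\Psi|_U=\psi$;
\item the set $D:=\rho^{-1}(0)$ is an snc divisor.
\end{itemize}
Models exist, as in \cite[VI.2.1]{sh}: apply (N4) to $(1/(1+\|x\|^2),\psi)$, take a projective closure of the graph, and use (D1). Since $\rho$ vanishes on $\cl(U)\setminus U$, the set $U$ is a connected component of $Y(\R)\setminus D$.

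A model gives a cornered compactification, by a variant of the twisted double of \cite[\S5]{fe}. Let $D_1,\ldots,D_r$ be the components of $D$. As $Y(\R)$ lies in an affine open subset of $Y$, there are Nash maps $f_i:Y(\R)\to\R^k$ whose coordinates generate the ideal of $D_i$ at each real point. Locally $f_i$ is an equation of $D_i$ times a nowhere vanishing Nash map. Hence the line $L_i(x)$ spanned by $f_i(x)$ extends to a Nash map $L_i:Y(\R)\to\R\PP^{k-1}$. Put
$$
M:=\{(x,w_1,\ldots,w_r):\ x\in Y(\R),\ w_i\in L_i(x),\ \|w_i\|=1\},\qquad\tau_i:=\langle f_i(x),w_i\rangle.
$$
Then $M\to Y(\R)$ is a finite unramified Nash covering, and $\tau_i$ is a reduced equation of the preimage of $D_i$. The set $\{\tau_1>0,\ldots,\tau_r>0\}$ is mapped diffeomorphically onto $Y(\R)\setminus D$. The closure $\Qq$ of the lift of $U$ to this set is a cornered compactification, to which $\Psi$ lifts.

The points of $F(\Qq)$ correspond to the pairs formed by a real point lying on exactly one $D_i$ and a local side of $D_i$ at this point that is contained in $U$. Consequently, if a model is modified by a birational morphism that is an isomorphism over an open set $O\supset U$, the part of $F(\Qq)$ over $O$ does not change.

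\step{2}{The induction.}
For an algebraic set $P\subset\R^n$, consider the following statement:
\begin{itemize}
\item[$(*_P)$] For some model there are an open semialgebraic set $\Omega\subset F(\Qq)$ and a closed Nash submanifold $Z$ of $\Omega$ such that $\Psi(\Omega)=\Rr\setminus P$ and $\Psi$ maps $Z$ bijectively onto $\Rr\setminus P$.
\end{itemize}
It holds for $P=\R^n$. We need it for some $P$ disjoint from $\Rr$. Assume $(*_P)$ and that $\Rr':=\Rr\cap P$ has dimension $e\geq0$. We may replace $P$ by the Zariski closure of $\Rr'$. It suffices to prove $(*_{P'})$ for some $P'$ of dimension $<e$.

As $\cl(U)\subset Y(\R)$ is compact and $\Rr'\subset\cl(\Psi(U))\setminus\Psi(U)$, there is a semialgebraic section $\sigma:\Rr'\to\cl(U)\cap D$ of $\Psi$. Let $A\subset Y$ be the Zariski closure of $\sigma(\Rr')$. It has dimension $e$ and lies in $D\cap\Psi^{-1}(\ol P)$, where $\ol P$ is the Zariski closure of $P$ in $\PP^n$. Choose a Zariski closed set $A'\subset A$ of dimension $<e$ such that $A\setminus A'$ is smooth of pure dimension $e$, and each of its components is either contained in or disjoint from each $D_i$.

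Blow up $A$. Over $Y\setminus A'$ the result is smooth and the preimage of $D$ is snc. By (D1) we obtain a model $Y'$ that agrees with this blow-up over $Y\setminus A'$. Let $D'$ and $\Qq'$ be its divisor and its cornered compactification. The sets $\Omega$ and $Z$ lie over $Y\setminus A$, so we regard them as subsets of $F(\Qq')$. Let $G$ be the part of $F(\Qq')$ over $A\setminus A'$. It is open in $F(\Qq')$, because over $Y\setminus A'$ the preimage of $A$ is a union of components of $D'$.

We claim that $\Psi(G)$ contains each $p\in\Rr'$ with $\sigma(p)\notin A'$. Put $c:=d-e$. There are local coordinates at $\sigma(p)$ and an integer $1\leq b\leq c$ such that, near this point,
$$
A=\{x_1=\cdots=x_c=0\},\qquad D=\{x_1\cdots x_b=0\},\qquad\{x_1>0,\ldots,x_b>0\}\subset U.
$$
Use the chart $x_1=s$, $x_i=su_i$ $(2\leq i\leq c)$ of the blow-up. The point over $\sigma(p)$ given by $s=0$ and $u_2=\cdots=u_c=1$ lies on a single component of $D'$, and its side $\{s>0\}$ is contained in $U$. This proves the claim.

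Choose a semialgebraic section $\sigma':\Rr'\setminus\sigma^{-1}(A')\to G$ of $\Psi$. There is an algebraic set $P'\subset P$ of dimension $<e$ containing $\sigma^{-1}(A')$ such that $\Rr'\setminus P'$ is a Nash manifold, open in $P$, on which $\sigma'$ is Nash. Since $\Psi(G)\subset\ol P$, the set $\Omega':=G\cap\Psi^{-1}(\Rr'\setminus P')$ is open in $F(\Qq')$. The image $Z':=\sigma'(\Rr'\setminus P')$ of a Nash section is a closed Nash submanifold of $\Omega'$. Finally $\Omega\cap\Omega'=\varnothing$, as their images under $\Psi$ are disjoint. Thus $\Omega\cup\Omega'$ and $Z\cup Z'$ satisfy $(*_{P'})$.
\end{proof}

\subsection{Rounding the corners}
Let $\Qq\subset M$ be a cornered compactification and put $\tau:=\tau_1\cdots\tau_r$. A smooth vector field $v$ on $M$ is \emph{inward} if $d\tau_i(v)>0$ at each point of $\Qq\cap\{\tau_i=0\}$, for each $i$. Such fields exist by a partition of unity.

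\begin{lem}\label{flow}
Let $v$ be an inward field. There are $\veps\in(0,\frac12)$ and $\delta>0$ such that the compact set $\Cc:=\Qq\cap\{\rho\leq2\veps\}$ and the sphere $\Sigma:=U\cap\{\rho=2\veps\}$ have the following properties.
\begin{itemize}
\item[(a)] Let $x\in\Cc$ and $w\in T_xM$ with $\|w-v(x)\|\leq\delta$. If $\tau_i(x)=0$, then $d\tau_i(w)>0$. If $x\in U$, then $d\rho(w)>0$ and $d\tau(w)>0$.
\item[(b)] There is a continuous function $\beta:\Sigma\to(-\infty,0)$ such that the flow $\Sigma\times\R\to M$ of $v$ maps $\{(x,s):\beta(x)\leq s\leq0\}$ onto $\Cc$ and is a diffeomorphism between open neighborhoods of these sets. It maps the graph of $\beta$ onto $\Qq\setminus U$.
\end{itemize}
\end{lem}
\begin{proof}
(a) Take a point of $\Qq\setminus U$, and let $I$ be the set of indices $i$ such that $\tau_i$ vanishes there. Near this point, both $d\rho(w)/\rho$ and $d\tau(w)/\tau$ have on $U$ the form
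$$
\sum_{i\in I}m_i\frac{d\tau_i(w)}{\tau_i}+O(1),\qquad m_i\geq1.
$$
For small $\delta$ the numerators have a positive lower bound, so this expression is positive close to the point. Now use that $\Qq\setminus U=\Qq\cap\{\rho=0\}$ is compact.

(b) A forward trajectory starting in $\Qq$ enters $U$ at once and never leaves it. By (a), $\rho$ increases along the trajectory while it is in $\Cc$, with speed bounded below on compact subsets of $\Cc\cap U$. So each point of $\Cc$ reaches $\Sigma$ exactly once, and transversally. The time needed is continuous on $\Cc$, hence bounded. Therefore each backward trajectory from $\Sigma$ reaches $\Qq\setminus U$. It follows that the hitting map $\Qq\setminus U\to\Sigma$ is a continuous bijection, hence a homeomorphism, and this defines $\beta$. The flow $\Sigma\times\R\to M$ is a local diffeomorphism that is injective on the compact set $\{\beta(x)\leq s\leq0\}$. Thus it is injective on a neighborhood of this set.
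\end{proof}

\begin{lem}\label{round}
The Nash manifold with boundary $U\cup F(\Qq)$ is Nash diffeomorphic to the union of $\Bb_d$ and an open semialgebraic subset of $\sph^{d-1}$.
\end{lem}
\begin{proof}
Write $H:=U\cup F(\Qq)$ and keep the notation of Lemma \ref{flow}. The first flow coordinate is a smooth submersion from a neighborhood of $\Cc$ to $\Sigma$. It is the identity on $\Sigma$, and the kernel of its differential is spanned by $v$. Approximate it in the ${\mathcal C}^1$ sense near $\Cc$ by a polynomial map, and project radially to the sphere $\Sigma\subset\R^d$. We obtain a Nash submersion $\theta$ from a neighborhood of $\Cc$ to $\Sigma$ such that $\theta|_\Sigma$ is a diffeomorphism, and $\ker(d_x\theta)$ is spanned by a vector $w(x)$ with $\|w(x)-v(x)\|\leq\delta$ for each $x\in\Cc$.

Let $\chi:\R\to[0,1]$ be an ${\mathcal S}^2$ function equal to $1$ on $(-\infty,\frac\veps2]$ and to $0$ on $[\veps,+\infty)$. Put $\rho':=\rho+c\,\chi(\rho)\,\tau$, with $c>0$ so small that $\rho'<2\veps$ on $\Qq\cap\{\rho\leq\veps\}$ and $d\rho'(w)>0$ on the compact set $\Cc\cap\{\rho\geq\frac\veps2\}$. On $H\cap\{\rho\leq\frac\veps2\}$ we have $d\rho(w)\geq0$ and $d\tau(w)>0$ by Lemma \ref{flow}(a). Hence $d\rho'(w)>0$ on all of $\Cc\cap H$.

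Both $(\theta,\rho)$ and $(\theta,\rho')$ are therefore proper local diffeomorphisms $\Cc\cap U\to\Sigma\times(0,2\veps]$. They are coverings with one sheet over $\Sigma\times\{2\veps\}$, so they are diffeomorphisms. Choose an ${\mathcal S}^2$ diffeomorphism $\lambda:[0,2\veps]\to[\veps,2\veps]$ that is the identity near $2\veps$. Define
$$
\Theta:=(\theta,\rho)^{-1}\circ(\theta,\lambda\circ\rho')\ \text{ on }\Cc\cap H,\qquad\Theta:=\operatorname{id}\ \text{ on }U\setminus\Cc.
$$
This is an ${\mathcal S}^2$ local diffeomorphism of manifolds with boundary from $H$ to the closed round ball $U\cap\{\rho\geq\veps\}$, and it is bijective between the interiors. It is injective on $H$, since neighborhoods of two boundary points with the same image would contain distinct interior points with the same image. So $\Theta$ is an ${\mathcal S}^2$ diffeomorphism onto an open semialgebraic subset of the closed ball that contains the open ball. We conclude by (N1).
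\end{proof}

\begin{proof}[Proof of Proposition \ref{extend}]
Transport the map $\Psi$ and the submanifold $Z$ of Lemma \ref{facets} by the Nash diffeomorphism of Lemma \ref{round}. On $U\cup Z$, hence on a neighborhood of it, $\Psi$ takes values in $\R^n$.
\end{proof}

\section{Dense Euclidean spaces inside connected Nash manifolds}\label{s5}

\begin{prop}\label{dense}
Each connected Nash manifold $W$ of dimension $d$ has a dense open semialgebraic subset that is Nash diffeomorphic to $\R^d$.
\end{prop}
\begin{proof}
There are finitely many pairwise disjoint open semialgebraic sets $A_1,\ldots,A_s\subset W$, each Nash diffeomorphic to $\R^d$, whose union is dense. Choose them with $s$ minimal, and suppose $s\geq2$. We will merge two of them.

The set $N:=W\setminus\bigcup_iA_i$ is a Nash hypersurface outside a closed semialgebraic subset $N'$ of dimension $\leq d-2$. As $W\setminus N'$ is connected, the sets $\cl(A_i)\cap(W\setminus N')$ cannot be pairwise disjoint. So, after renumbering, there is a Nash chart $V\cong\R^d$ of $W$ in which
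$$
A_1\cap V=\{t>0\},\qquad A_2\cap V=\{t<0\},\qquad N\cap V=\{t=0\}.
$$
We claim: \emph{for each $p$ in a dense open subset of $N\cap V$, there is an ${\mathcal S}^1$ diffeomorphism $\alpha_1:\{t>0\}\to A_1$ that is the identity near $p$ in this chart.}

Apply Proposition \ref{extend} to a Nash diffeomorphism $\psi:\R^d\to A_1$ and to $\Rr:=N\cap V$. We get a Nash map $\varphi$ on $\Bb_d\cup Z$ that restricts to a diffeomorphism $\Bb_d\to A_1$ and to a bijection $Z\to\Rr$. For $p\in\Rr$ outside a semialgebraic set of dimension $<d-1$, its preimage $z\in Z$ has three properties: $Z$ is a neighborhood of $z$ in $\sph^{d-1}$; the map $\varphi|_Z$ is a local diffeomorphism at $z$; and $t\circ\varphi$ vanishes along $\sph^{d-1}$ to a constant order $k\geq1$ near $z$. Translate the chart so that $p=0$, and identify $\Bb_d$ with $\HH^d$ by a M\"obius transformation that sends $z$ to $0$. Near $0$ we then have $\varphi=(\varphi',t^ku)$ with $u$ Nash and $u(0)>0$. That is,
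$$
\varphi=P\circ G,\qquad\text{where }P(y,t):=(y,t^k)\text{ and }G:=(\varphi',tu^{1/k}).
$$
The linear map $L:=d_0G$ is invertible and preserves $\HH^d$. Let $\chi$ be an ${\mathcal S}^1$ function on $\R^d$ with compact support that equals $1$ near $0$. Put $\widetilde G(x):=L(x)+\chi(x/\veps)(G(x)-L(x))$. The differential of $\widetilde G-L$ is uniformly $O(\veps)$. So for small $\veps>0$ the map $\widetilde G$ is an ${\mathcal S}^1$ diffeomorphism of $\R^d$. It preserves $\{t=0\}$ and $\HH^d$. Hence $P\circ\widetilde G$ is a homeomorphism of $\cl(\HH^d)$ that restricts to an ${\mathcal S}^1$ diffeomorphism of $\HH^d$ and agrees with $\varphi$ near $0$. The map $\alpha_1:=\varphi\circ(P\circ\widetilde G)^{-1}$ proves the claim.

The same holds for $A_2$. Choose a point $p$ that works for both sets, and assume $p=0$. Let $\Delta:=\{t=0,\ \|y\|<r\}$ with $r>0$ small. The maps $\alpha_1$, $\alpha_2:\{t<0\}\to A_2$ and the identity of $\Delta$ together form an ${\mathcal S}^1$ diffeomorphism
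$$
\R^d\setminus\{t=0,\ \|y\|\geq r\}\to A_1\cup\Delta\cup A_2.
$$
By Lemma \ref{slit} and (N1), the open set $A_1\cup\Delta\cup A_2$ is Nash diffeomorphic to $\R^d$. It is disjoint from $A_3,\ldots,A_s$, which contradicts the minimality of $s$.
\end{proof}

\section{Semialgebraic sets as two-to-one Nash images of Euclidean spaces}\label{s6}

\subsection{Joining the open pieces}
Fernando uses blow-ups to make the regular part of a set connected \cite[Thm.8.4]{fe}. We need a version of this step that controls the dimensions of the fibers. The substitution \eqref{weights} below is modeled on the arcs in the proof of \cite[Lem.8.2]{fe}.

\begin{prop}\label{join}
Suppose that $\Ss$ and $\kappa$ satisfy condition {\rm(ii)} of Theorem \ref{general}. Then there are a connected Nash manifold $W$ of dimension $d$, a Nash map $\pi:W\to\Ss$ with dense image, and a semialgebraic set $\Ee\subset\{\kappa\geq1\}$ with $\dim_\kappa(\Ee)\leq d-1$, such that $\dim(\pi^{-1}(p))\leq\kappa(p)$ for each $p\in\Ss$ and $\pi^{-1}(p)$ has at most one point if $p\notin\Ee$.
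\end{prop}
\begin{proof}
\step{1}{The open pieces.}
Taking $\Tt=\varnothing$, we see that $\Ss$ is connected by analytic paths. By the identity principle, a polynomial that vanishes on a non-empty open subset of $\Ss$ vanishes on $\Ss$. Hence the Zariski closure $X\subset\PP^n$ of $\Ss$ is a variety of dimension $d$, and $\Ss\cap\{g\neq0\}$ is dense in $\Ss$ for each polynomial $g$ that is not identically zero on $\Ss$. Choose such a $g$ that vanishes on the singular locus of $X\cap\Af^n$ and on the topological boundary of $\Ss$ in $X(\R)\cap\R^n$. Put $X^\circ:=X\cap\Af^n\cap\{g\neq0\}$. Then $\Ss\cap\{g\neq0\}$ is a union of connected components $M_1,\ldots,M_h$ of $X^\circ(\R)$.

By (D1) there is a birational morphism $\pi_0:Y\to X$, with $Y$ smooth and projective, that is an isomorphism over $X^\circ$ and such that $D:=Y\setminus\pi_0^{-1}(X^\circ)$ is an snc divisor. We regard the $M_i$ as components of $Y(\R)\setminus D$ and take their closures in $Y(\R)$. For $i\neq j$ put
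$$
\Tt_{ij}:=\Ss\cap\pi_0(\cl(M_i)\cap\cl(M_j))\subset\{g=0\}.
$$
Form a graph with vertices $1,\ldots,h$ in which $\{i,j\}$ is an edge if $\dim_\kappa(\Tt_{ij})\geq d-1$.

This graph is connected. Indeed, let $\Tt$ be the union of the sets $\Tt_{ij}$ that do not correspond to edges. By hypothesis, any two of the $M_i$ are joined by an analytic path $\alpha$ in $\Ss\setminus\Tt$. The function $g\circ\alpha$ has finitely many zeros. Away from them $\alpha$ lifts to $Y(\R)$. The homogeneous coordinates of the lift are meromorphic in the parameter, so the lift extends continuously to $[0,1]$. If it passes from $M_i$ to $M_j$, $j\neq i$, at time $t_0$, then $\alpha(t_0)\in\Tt_{ij}\setminus\Tt$. Hence $\{i,j\}$ is an edge.

\step{2}{A hypersurface for each edge.}
Fix an edge $\{i,j\}$. For some $\ell$ the set $\Tt_{ij}\cap\{\kappa=\ell\}$ has a semialgebraic subset of dimension $e:=d-1-\ell$. Lift this subset by a semialgebraic section of $\pi_0$ to a set $A_0\subset\cl(M_i)\cap\cl(M_j)$, and let $A\subset D$ be the Zariski closure of $A_0$. Choose $x\in A_0$ such that
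\begin{itemize}
\item $A$ is smooth of dimension $e$ at $x$, and $A_0$ is a neighborhood of $x$ in $A(\R)$;
\item $\pi_0|_{A(\R)}$ is an immersion at $x$;
\item each component of $D$ through $x$ contains $A$ near $x$.
\end{itemize}
These conditions exclude only a subset of $A_0$ of dimension $<e$. Put $c:=d-e$. There is a regular system of parameters $x_1,\ldots,x_d$ of $Y$ at $x$ in which $A=\{x_1=\cdots=x_c=0\}$ and $D=\{x_1\cdots x_b=0\}$, with $1\leq b\leq c$. Each of $M_i$ and $M_j$ contains one of the $2^b$ local orthants. After reordering and changing signs, there is an integer $1\leq a\leq b$ such that, near $x$,
$$
\{x_1,\ldots,x_b>0\}\subset M_i,\qquad\{x_1,\ldots,x_a<0,\ x_{a+1},\ldots,x_b>0\}\subset M_j.
$$

Let $O$ be an affine neighborhood of $x$ on which $(x_1,\ldots,x_d):O\to\Af^d$ is \'etale. Let $O_{ij}$ be the fiber product of this map with
\begin{equation}\label{weights}
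\Af^d\to\Af^d,\quad(s,u_2,\ldots,u_c,z)\mapsto(s,\ su_2,\ldots,su_a,\ s^2u_{a+1},\ldots,s^2u_c,\ z),
\end{equation}
where $z\in\Af^e$. The scheme $O_{ij}$ is \'etale over the source of \eqref{weights}, and its dense open subset $\{s\neq0\}$ is isomorphic to $O\setminus\{x_1=0\}$. So $O_{ij}$ is a smooth variety with a birational morphism $\pi_{ij}:O_{ij}\to O\to X$. The functions $(s,u,z)$ are Nash coordinates of $O_{ij}(\R)$ near the point over $x$ with $s=0$, $u=(1,\ldots,1)$, $z=0$. On a neighborhood of this point:
\begin{itemize}
\item[$(\dagger)$] $\pi_{ij}$ maps $\{s>0\}$ into $M_i$ and $\{s<0\}$ into $M_j$. It maps the hypersurface $\{s=0\}$ into $\Tt_{ij}\cap\{\kappa=\ell\}$ with constant rank $d-1-\ell$.
\end{itemize}

\step{3}{A common model.}
For each edge choose a projective closure $X_{ij}$ of $O_{ij}$. Let $Y^*\subset X\times\prod X_{ij}$ be the closure of the graph of the birational maps $X\dashrightarrow X_{ij}$, and let $\pi:Y^*\to X$ be the projection. By (D2), $\pi$ is an isomorphism over an open set $X^*\subset X^\circ$ whose complement in $X^\circ$ has codimension $\geq2$. Thus each $M_i^*:=\pi^{-1}(M_i\cap X^*)$ is a connected Nash manifold whose image is dense in $M_i$.

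For each edge choose a point of the hypersurface in $(\dagger)$ over a neighborhood of which $Y^*\to X_{ij}$ is an isomorphism, and near which the proper closed subset $Y^*\setminus\pi^{-1}(X^*)$ is contained in $\{s=0\}$. By (D2) these requirements exclude only a set of dimension $\leq d-2$. For the edges with $\ell=0$ the map $\pi_{ij}$ has rank $d-1\geq1$ on the hypersurface, so we may choose their points with pairwise different images in $\Ss$. Let $N_{ij}\subset Y^*(\R)$ be a small open coordinate cube around the chosen point, and put $\Delta_{ij}:=N_{ij}\cap\{s=0\}$. The two halves of $N_{ij}\setminus\Delta_{ij}$ lie in $M_i^*$ and $M_j^*$. If the cubes are small, $\pi$ is injective on the union of those $\Delta_{ij}$ for which $\ell=0$.

The set $W:=\bigcup M_i^*\cup\bigcup N_{ij}$ is open in the manifold of smooth real points of $Y^*$. It is connected because the graph is connected, and $\pi(W)$ is a dense subset of $\Ss$. Let $\Ee$ be the union of the sets $\pi(\Delta_{ij})$ for which $\ell\geq1$. By $(\dagger)$ we have $\Ee\subset\{\kappa\geq1\}$ and $\dim_\kappa(\Ee)\leq d-1$. A point $p\in\Ss$ with $g(p)\neq0$ has at most one preimage in $W$. If $g(p)=0$, its preimages lie in those $\Delta_{ij}$ for which $\ell=\kappa(p)$. They form a set of dimension $\leq\kappa(p)$ by $(\dagger)$, and there is at most one of them if $p\notin\Ee$.
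\end{proof}

\subsection{Proofs of Theorems \ref{general} and \ref{finite}}

\begin{proof}[Proof of Theorem \ref{general}]
The implication (iii) $\Longrightarrow$ (i) is trivial.

(i) $\Longrightarrow$ (ii) If $\dim_\kappa(\Tt)\leq d-2$, then $\dim(f^{-1}(\Tt))\leq m-2$. By Lemma \ref{bezier} the set $\R^m\setminus f^{-1}(\Tt)$ is connected by analytic paths, and so is its image $\Ss\setminus\Tt$.

(ii) $\Longrightarrow$ (iii) Let $\pi:W\to\Ss$ and $\Ee$ be given by Proposition \ref{join}. Restricting $\pi$ to the dense open set of Proposition \ref{dense}, we get a Nash map $\psi:\R^d\to\Ss$ with dense image and the same bounds on its fibers. Apply Proposition \ref{extend} with $\Rr:=\Ss\setminus\psi(\R^d)$. This gives a surjective Nash map
\begin{equation}\label{convex}
\varphi:\Bb_d\cup Z\to\Ss.
\end{equation}
Its fibers over $\Rr$ are single points, and its other fibers are copies of those of $\psi$. Compose $\varphi$ with the map $\R^d\to\Bb_d\cup Z$ of Proposition \ref{two}.
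\end{proof}

\begin{proof}[Proof of Theorem \ref{finite}]
Theorem \ref{general} with $\kappa\equiv0$ shows that (i), (ii) and (iv) are equivalent. In this case $\Ee=\varnothing$, so the map \eqref{convex} is bijective and (iv) implies (iii). If (iii) holds, the convex set has dimension $d$, and the preimage of a set of dimension $\leq d-2$ has dimension $\leq d-2$. So (iv) follows from Lemma \ref{bezier}, applied in the affine span of the convex set.
\end{proof}

\subsection{Proof of Main Theorem \ref{main}}\label{proofmain}
It is clear that (ii) implies (i). For the converse when $d\geq2$, apply Theorem \ref{general} with $\kappa\equiv d-1$. Then $\dim_\kappa(\Tt)\leq d-2$ means that $\Tt$ is empty, and $\dim_\kappa(\Ee)\leq d-1$ means that $\Ee$ is finite.

The case $d=1$ is implicit in \cite[\S3]{fe}. There $\Ss$ is written as the image, under the normalization map of its Zariski closure, of a set that is Nash diffeomorphic to an interval or to a circle. The normalization map is injective outside a finite set. Up to Nash diffeomorphism, the three types of intervals and the circle are the images of $\R$ under
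\begin{equation}\label{dimone}
t,\qquad t^2,\qquad\frac t{1+t^2},\qquad\Big(\frac{1+\sqrt{-1}\,t}{1-\sqrt{-1}\,t}\Big)^2,
\end{equation}
and these maps have at most two points in each fiber.\qed

\subsection{Proofs of the two consequences}
For Corollary \ref{consq1}, repeat the proof of (ii) $\Longrightarrow$ (iii) of Theorem \ref{general}, with the inclusion $W\hookrightarrow\Ss$ in place of $\pi$.

The proof of \cite[Cor.1.8(i)]{fe} attaches to any Nash map $f:\R^d\to\R^n$ an irreducible non-singular algebraic set $X\subset\R^{n+k}$ such that the projection to $\R^n$ of each connected component of $X$ is $f$, up to a Nash diffeomorphism of the source. Applying it to the map of Main Theorem \ref{main} gives Corollary \ref{consq2}.\qed

\section{Compact semialgebraic sets as Nash images of balls and spheres}\label{s7}

We now prove the upper bounds of Theorem \ref{compact}. The projection $\sph^d\to\ol\Bb_d$ has at most two points in each fiber, so it is enough to treat the ball. For $d=1$ we argue as in \S\ref{proofmain}. The interval may now be taken compact, and the last map in \eqref{dimone} sends $[-1,1]$ onto the circle, identifying only the endpoints. So let $d\geq2$.

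As in Section \ref{s6}, Propositions \ref{join} and \ref{dense} give a Nash map $\psi:\R^d\to\Ss$ with dense image and at most one point in all but finitely many fibers. By Lemma \ref{facets} it extends to a Nash map $\Psi$ on a cornered compactification $\Qq$. Since $\Ss$ and $\Qq$ are compact, $\Psi(\Qq)=\Ss$. Outside a subset of $\Ss$ of dimension $<d$, the fibers of $\Psi$ are single points. It remains to prove the following.

\begin{prop}\label{ball}
For each cornered compactification $\Qq$ of $\R^d$ there is a Nash surjection $\ol\Bb_d\to\Qq$ with at most $2^{d-1}$ points in each fiber.
\end{prop}
\begin{proof}
We use the Nash double of a manifold with corners \cite{cf3}, in the form
$$
N:=\{(x,y)\in\Qq\times\R^r:\ y_i^2=\tau_i(x)\text{ for }i=1,\ldots,r\}.
$$
This is a compact Nash manifold, and the $y_i$ that vanish at a point are part of a system of coordinates there. The set $\Qq_+:=N\cap\{y_1\geq0,\ldots,y_r\geq0\}$ projects bijectively onto $\Qq$. It is itself a cornered compactification of $\R^d$, with the functions $y_i$ in place of the $\tau_i$. We will enclose it in a carefully placed Nash ball.

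\step{1}{A set with at most $2^{d-1}$ sheets.}
A \emph{vertex} is a point $p\in\Qq_+$ where $d$ of the $y_i$ vanish, say those with $i\in I(p)$. The set ${\mathcal V}$ of vertices is finite. For small $\lambda>0$, the set of points of $\Qq$ where at least $d$ of the $\tau_i$ are $\leq\lambda^2$ is a disjoint union of coordinate cubes $\{0\leq\tau_i\leq\lambda^2,\ i\in I(p)\}$, one for each vertex, on which the other $\tau_j$ exceed $\lambda^2$. Let $C_p\subset N$ be the set of points over the cube of $p$ with $y_j>0$ for $j\notin I(p)$. The coordinates $(y_i)_{i\in I(p)}$ identify $C_p$ with $[-\lambda,\lambda]^d$. Put
$$
O:=\big(N\cap\{y_1>-\lambda,\ldots,y_r>-\lambda\}\big)\setminus\bigcup_{p\in{\mathcal V}}\Big(C_p\cap\Big\{\sum_{i\in I(p)}y_i\leq0\Big\}\Big).
$$
This open set contains $\Qq_+\setminus{\mathcal V}$. The points of $O$ over a given $x\in\Qq$ differ only in the signs of those $y_i$ for which $\tau_i(x)<\lambda^2$. If there are fewer than $d$ such indices, there are at most $2^{d-1}$ points. Otherwise the points lie in one cube $C_p$, and no two of them are opposite. Hence the projection $O\cup{\mathcal V}\to\Qq$ has at most $2^{d-1}$ points in each fiber. It is enough to find a set $L$, Nash diffeomorphic to $\ol\Bb_d$, with
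\begin{equation}\label{between}
\Qq_+\subset L\subset O\cup{\mathcal V}.
\end{equation}

\step{2}{A smooth ball.}
Choose an inward field for $\Qq_+$ that equals $(1,\ldots,1)$ near each vertex $p$, in the coordinates of $C_p$. We use the flow coordinates $(x,s)\in\Sigma\times\R$ and the function $\beta$ of Lemma \ref{flow}(b), and we write $p=(x_p,\beta(x_p))$. Near $p$ consider
$$
h_p:=\sum_{i\in I(p)}(y_i-y_i^2).
$$
This function has positive derivative along the field. So near $p$ the set $\{h_p\geq0\}$ has the form $\{s\geq\gamma_p(x)\}$, with $\gamma_p$ smooth and $\gamma_p(x_p)=\beta(x_p)$. On a punctured neighborhood of $p$ we have $\Qq_+\subset\{h_p>0\}$ and $\{h_p\geq0\}\subset O$. Hence, for $x\neq x_p$ near $x_p$, the number $\gamma=\gamma_p(x)$ satisfies:
\begin{itemize}
\item[$(\ddagger)$] $\gamma<\beta(x)$, and $\{x\}\times[\gamma,\beta(x)]$ lies in the domain of the flow coordinates and in $O$.
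\end{itemize}
Near any point of $\Sigma$ other than the $x_p$, condition $(\ddagger)$ holds for a suitable constant $\gamma$. For fixed $x$ it is a convex condition on $\gamma$. A partition of unity gives a smooth function $\gamma$ on $\Sigma$ that equals $\gamma_p$ near each $x_p$ and satisfies $(\ddagger)$ except at the $x_p$. The set
$$
L_0:=\Qq_+\cup\{\gamma(x)\leq s\leq\beta(x)\}
$$
is the round ball bounded by $\Sigma$ with the collar $\{\gamma(x)\leq s\leq0\}$ attached. So it is a smooth manifold with boundary, diffeomorphic to $\ol\Bb_d$. Moreover $\Qq_+\setminus{\mathcal V}\subset\Int(L_0)$ and $L_0\setminus{\mathcal V}\subset O$.

\step{3}{A Nash ball.}
Write $L_0=\{h_0\geq0\}$, where $h_0$ is a smooth function on $N$ that has $0$ as a regular value and equals $h_p$ near each vertex $p$. Let $h$ be a polynomial function on $N$ that is ${\mathcal C}^2$ close to $h_0$ and has the same $1$-jet at each vertex. Then $L:=\{h\geq0\}$ is a compact Nash manifold with boundary, diffeomorphic to $L_0$. By (N2) it is Nash diffeomorphic to $\ol\Bb_d$. On a fixed small neighborhood of $p$ we have $|h-h_p|\leq\frac12\sum_{i\in I(p)}y_i^2$. So on this neighborhood minus $p$, the function $h$ is positive on $\Qq_+$, and $h\geq0$ implies $\sum_{i\in I(p)}y_i>0$. This gives \eqref{between} near the vertices. Away from them it follows by compactness, if $h$ is close enough to $h_0$.
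\end{proof}

\section{Sharpness of the bounds}\label{s8}

\subsection{Euclidean spaces}

\begin{example}[Two sheets are needed]\label{ex1}
Let $f:\R^d\to\R^d$, $d\geq1$, be a Nash map with image $\{x_d\geq0\}$. The set $\{f_d=0\}$ has dimension $<d$ and is mapped onto $\{x_d=0\}$. So it has a point near which it is a hypersurface, on which $f$ is an immersion, and along which $f_d$ vanishes to a constant order $k$. Since $f_d\geq0$, the order $k$ is even. In suitable local coordinates $f=(u_1,\ldots,u_{d-1},u_d^k)$. Thus a non-empty open set of points has at least two preimages.
\end{example}

\begin{example}[Exceptional fibers are needed]\label{ex2}
Let $\Ss:=[0,+\infty)^d\cup(-\infty,0]^d$ with $d\geq2$. If $x$ lies in the first orthant and $y$ in the second, the path $\frac t2((1+t)x-(1-t)y)$, $|t|\leq1$, joins them in $\Ss$. So $\Ss$ is connected by analytic paths. But $\Ss\setminus\{0\}$ is disconnected. Hence, for each Nash surjection $f:\R^d\to\Ss$, the fiber $f^{-1}(0)$ disconnects $\R^d$ and has dimension $d-1$.

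For $d=1$, take a rose curve with $k$ smooth branches through the origin. A Nash surjection from $\R$ lifts to the normalization, which is a circle, and the lift misses at most one point. So the origin has at least $k-1$ preimages. This explains the hypothesis $d\geq2$ in Theorem \ref{finite}.
\end{example}

\subsection{Balls and spheres}
The next lemma is a geometric form of the counting of orderings in a fan; see \cite{abr} for that theory.

\begin{lem}\label{lower}
Let $N$ be a connected Nash manifold of dimension $d\geq1$, and let $f:N\to[0,+\infty)^d$ be a Nash map. Suppose that the image of some compact subset of $N$ is a neighborhood of $0$ in $[0,+\infty)^d$. Then a non-empty open set of points has at least $2^d$ preimages.
\end{lem}
\begin{proof}
By (N4) and (D1) we may assume that, near each point and in suitable local coordinates, every $f_i$ is a unit times a monomial. Indeed, the required modification of $N$ is proper and surjective, and it is bijective outside sets of dimension $<d$. So it affects neither the hypothesis nor the conclusion.

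Choose $\lambda_1,\ldots,\lambda_d>0$ linearly independent over ${\mathbb Q}$. By hypothesis there are positive numbers $t_k\to0$ and points $z_k\to z$ in $N$ with $f(z_k)=(t_k^{\lambda_1},\ldots,t_k^{\lambda_d})$. Near $z$ write $f_i=u_i\,x_1^{m_{i1}}\cdots x_d^{m_{id}}$ with $u_i(z)\neq0$. As $f_i\geq0$, all the $m_{ij}$ are even and $u_i>0$.

The matrix $(m_{ij})$ is invertible. Otherwise $\prod_if_i^{c_i}$ would be a unit at $z$ for some integers $c_i$, not all zero. But its values $t_k^{\sum c_i\lambda_i}$ at the points $z_k$ tend to $0$ or to $+\infty$. We can therefore multiply the $x_j$ by products of rational powers of the $u_i$, and obtain coordinates in which every $u_i$ equals $1$. Now $f$ is invariant under the $2^d$ changes of sign of the coordinates, and it is open where $x_1\cdots x_d\neq0$.
\end{proof}

Lemma \ref{lower} applies to any Nash surjection $\sph^d\to[0,1]^d$, so the bound $2^d$ is optimal. Composing a Nash surjection $\ol\Bb_d\to[0,1]^d$ with the projection $\sph^d\to\ol\Bb_d$ shows that $2^{d-1}$ is optimal too. This completes the proof of Theorem \ref{compact}.

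The lemma also shows that the maps of Main Theorem \ref{main} cannot be required to be proper. A proper Nash surjection $\R^d\to[0,+\infty)^d$ has at least $2^d$ sheets over some open set, as $(x_1^2,\ldots,x_d^2)$ does, whereas two sheets suffice by Corollary \ref{consq1}.

\begin{example}[Infinite fibers for the closed ball]\label{cone}
Let $\Ss:=\{x^4+y^4=z^4,\ 0\leq z\leq1\}\subset\R^3$. By Corollary \ref{consq1} it is a Nash image of $\R^2$ with at most two points in every fiber. However, each Nash surjection $f:\ol\Bb_2\to\Ss$ has an infinite fiber over the origin.

Indeed, near a point of $f^{-1}(0)$ the complexification of $[f_1:f_2:f_3]$ is a meromorphic map to the Fermat quartic. This curve has genus $3$, so it receives no non-constant map from a rational curve. Hence the meromorphic map has no indeterminacy, and $[f_1:f_2:f_3]$ extends continuously to $\ol\Bb_2$. Given a generator of the cone, choose points of $\ol\Bb_2$ whose images are non-zero and tend to the origin along it. They accumulate at a point of $f^{-1}(0)$, where the extended map takes that generator as its value. As there are infinitely many generators, $f^{-1}(0)$ is infinite.
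\end{example}

\end{document}
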